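# Global entropy solutions for relativistic fluids with transverse momentum at high energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global entropy solutions of the plane-symmetric relativistic Euler equations, for data of arbitrarily large variation, when no velocity component is required to vanish and the whole stress-energy tensor is conserved. In this formulation every shock changes the transverse momentum per particle, and its total variation must be controlled together with that of the sound waves. We prove that *any two smooth streams*, with arbitrary density, rapidity and shear profiles, generate a global solution once they collide with a large enough Lorentz factor. We also solve the Cauchy problem for data of arbitrary total variation, with arbitrary transverse momentum per particle, at high density. The pressure law need only be hyperbolic and asymptotically linear; it need not be convex. The results extend to the full Euler system of a relativistic ideal gas.

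## 1. Introduction

### 1.1 Plane-symmetric perfect fluids

**The role of the transverse velocity.** Consider a perfect fluid in Minkowski spacetime of dimension $1+n$, $n\ge2$, with metric $g$ and light speed one. Its energy density $\mu$, pressure $p$ and unit velocity $u$ depend only on $(t,x)$. With $h=\mu+p$ and $T^{\alpha\beta}=hu^\alpha u^\beta+pg^{\alpha\beta}$, the Euler equations are
$$
\partial_tT^{0\beta}+\partial_xT^{1\beta}=0,\qquad \beta=0,\dots,n. \tag{1.1}
$$
Admissible solutions satisfy the entropy inequality
$$
\partial_t(Nu^0)+\partial_x(Nu^1)\ge0, \tag{1.2}
$$
where, for a barotropic fluid, the particle density $N$ is defined by $d\log N=d\mu/h$.

In a Newtonian gas the transverse velocity $u^\parallel=(u^2,\dots,u^n)$ is passively transported. In relativity it adds to the inertia of the fluid, so that the $n+1$ equations are coupled.

Le Floch and LeFloch [14] constructed an infinite family of balance laws for (1.1). The sources are proportional to $\partial_x\widehat J$, where $\widehat J=2hu^\parallel/N$ is the transverse momentum per particle. To use these laws for weak solutions, one needs $\widehat J$ to have bounded variation. This is automatic if the weak formulation is changed so that particles are conserved and energy is dissipated, since $\widehat J$ is then transported. It is not automatic for (1.1)–(1.2), called the *particle-production formulation* in [14], because each shock modifies $\widehat J$.

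**Main purpose.** We bound the variation of the transverse momentum and solve (1.1)–(1.2) globally in time, for two classes of large data. Both are high-energy classes: one has a large collision Lorentz factor, the other a large density. The problem for completely unrestricted data is not solved here; see Section 2.3.

### 1.2 Main contributions

To our knowledge, Theorems 2.1 and 2.2 are the first global existence results for (1.1)–(1.2) that combine data of large variation with a non-zero transverse velocity. The closest earlier results are the following.

- For $u^\parallel=0$ and $p=c^2\mu$, Smoller and Temple [21] treated all data of bounded variation, extending Nishida's isothermal theorem [18]. Wissman [24] added an entropy variable for a particular family of equations of state.
- For $u^\parallel=0$, compensated compactness was used by Hsu, Lin and Makino [10], LeFloch and Yamazaki [11], and Chen and Schrecker [7].
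- For $u^\parallel\neq0$, the Riemann problem was solved by Pons, Martí and Müller [20] and by Mach and Piętka [17]. Glimm's theorem [9] covers small variation.
- Le Floch and LeFloch [12, 13] study torus-symmetric Einstein–Euler flows of finite energy. For their particle-production model, [13] gives a maximum principle for $\widehat J$.

Our proof rests on three facts. The shock curves can be written explicitly for any transverse velocity. In the high-energy limit, a sound wave reflected by a shock loses a fixed fraction of its strength, however strong the shock is. Finally, an ultra-relativistic shock almost erases the transverse velocity of the fluid that crosses it.

Several tools are borrowed. Perturbing a system of Nishida type goes back to Nishida and Smoller [19], and for three equations to Liu [16] and Temple [23]. Weighting shocks more heavily than rarefactions is taken from Amadori and Guerra [3]; see also [2]. Fronts that absorb small errors appear in [1], and the truncation by generation order follows [4, 6].

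### 1.3 Organization of this paper

Section 2 states the results. Section 3 describes the elementary waves and their high-energy limit, and Section 4 estimates their interactions. Section 5 treats the incoming streams and the shocks that bound them. In Section 6 we construct approximate solutions and pass to the limit.

## 2. Main results and applications

### 2.1 Equations of state

We fix $c\in(0,1)$ and consider two kinds of fluid.

- **Barotropic fluids.** The law $p=p(\mu)$ belongs to $C^3((0,\infty))$, with $p(0+)=0$ and $0<p'<1$, and
$$
p'(\mu)\to c^2,\qquad \mu p''(\mu)\to0\qquad(\mu\to\infty). \tag{2.1}
$$
Every admissible law in the sense of [14] satisfies these conditions (see [14, Appendix C]). So do the linear laws $p=c^2\mu$, including radiation.

- **Ideal gases.** Here $\mu=\rho+p/c^2$, where $\rho$ is the rest-mass density and $1+c^2$ is the adiabatic exponent. We add the equation $\partial_t(\rho u^0)+\partial_x(\rho u^1)=0$ and take $N=p^{1/(1+c^2)}$ in (1.2). The ratio $N/\rho$ is an increasing function of the specific entropy.

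We use $p$ as a state variable and write
$$
u=\big(\sqrt{1+\omega^2}\cosh v,\ \sqrt{1+\omega^2}\sinh v,\ \omega\,\theta\big),\qquad |\theta|=1 .
$$
An *entropy solution* is a bounded state function, with $p$ bounded away from zero, which satisfies the conservation laws, the initial condition and (1.2) in the sense of distributions. We set $\|f\|_{BV}=\sup|f|+\mathrm{TV}(f)$.

In both theorems $\omega_0\ge0$, and the initial direction $\theta_0$ is an arbitrary measurable function.

### 2.2 Main results

Let $W$ stand for $(p,v,\omega)$, or for $(p,v,\omega,\rho)$ in a gas. A *pair of streams* is a function $W_0$ that is $C^1$ on each side of $x=0$, has $p_0$ (and $\rho_0$) bounded below by a positive constant, and satisfies
$$
|W_0'(x)|\le w(|x|)\quad\text{for a bounded, non-increasing } w\in L^1(0,\infty). \tag{2.2}
$$
No size restriction is placed on $W_0$, on $w$, or on the jump at the origin.

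**Theorem 2.1 (Ultra-relativistic collision of arbitrary streams).** *For every pair of streams $W_0$ there exist $Y_0$ and $C$ with the following property. For $Y\ge Y_0$, take the initial data obtained from $W_0$ by replacing $v_0$ with $v_0-Y\operatorname{sgn}x$. Then the Euler system has an entropy solution for all $t\ge0$, and there are Lipschitz curves $x_-(t)\le x_+(t)$ issuing from the origin such that:*

- *outside these curves, $W$ is of class $C^1$ and has variation at most $C$ on each side;*
- *between them, for all $t>0$,*
$$
\|\log(e^{-2Y}p)\|_{BV}+\|v\|_{BV}\le C,\qquad \|\omega\|_{BV}\le Ce^{-Y/2}.
$$

**Theorem 2.2 (Data of arbitrary total variation).** *For every $K>0$ there exist $\Lambda_0,\epsilon_0>0$ with the following property. Suppose that $\Lambda\ge\Lambda_0$ and*
$$
\|\log(p_0/\Lambda)\|_{BV}+\|v_0\|_{BV}\le K,\qquad \|\omega_0\|_{BV}\le\epsilon_0 .
$$
*For a gas, suppose also that $\|\rho_0/p_0\|_{BV}\le\epsilon_0$. Then a global entropy solution exists, and*
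$$
\sup_{t\ge0}\big(\|\log(p/\Lambda)\|_{BV}+\|v\|_{BV}+\|\omega\|_{BV}\big)\le C(K+1),
$$
*where $C$ depends only on $c$. For linear laws and ideal gases, every $\Lambda>0$ is allowed.*

### 2.3 Applications

**Arbitrary momentum per particle.** In terms of the variable used in [14], no smallness is needed.

**Corollary 2.3 (High-density flows).** *Consider a barotropic fluid, and let $f_0$, $v_0$ and $|\widehat J_0|$ be any functions of bounded variation. For all large $\Lambda$, the data $(p,v,\widehat J)=(\Lambda e^{f_0},v_0,\widehat J_0)$ generate a global entropy solution, and the variation of $|\widehat J|$ is bounded uniformly in time.*

*Proof.* The function $H=h/N$ satisfies $d\log H=dp/h$. Hence $H(\Lambda)\to\infty$ and $\|1/H(\Lambda e^{f_0})\|_{BV}\le C/H(\Lambda)$. Since $\omega_0=|\widehat J_0|/(2H)$, Theorem 2.2 applies. ∎

**What remains open.** In both theorems the transverse velocity is small in the region where shocks interact. In Theorem 2.1 this is a conclusion, not an assumption. We prove neither uniqueness nor existence for unrestricted data.

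The latter appears to be as hard as the large-data problem of non-isentropic gas dynamics. Indeed, let $n=2$, $p=c^2\mu$ and, formally, $\omega\to\infty$. Then $T^{02}$, $T^{01}$ and $T^{00}-T^{02}$ become the mass, momentum and energy of a Newtonian gas with adiabatic exponent $(1+c^2)/(1-c^2)$. This remark is not used below.

## 3. Elementary waves

### 3.1 Reduction to one transverse component

**Lemma 3.1 (Reconstruction of the direction).** *It suffices to prove both theorems for $n=2$, with $\omega=u^2$.*

*Proof.* Given a solution for $n=2$, let $\psi$ be Lipschitz with $\psi_x=T^{02}$ and $\psi_t=-T^{12}$. Since $\omega_0\ge0$, the function $\psi_0=\psi(0,\cdot)$ is non-decreasing, and it is injective on the set where $\psi_0'>0$. Choose a Borel unit vector field $\Theta$ with $\Theta(\psi_0)=\theta_0$ almost everywhere on that set, and put $u^\parallel=\omega\,\Theta(\psi)$.

The longitudinal equations and (1.2) are unchanged. By the chain rule for Lipschitz functions, the transverse momentum currents are the rotated gradients of $\int_0^\psi\Theta$. They are therefore conserved and take the prescribed initial values. ∎

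### 3.2 Wave curves with transverse velocity

From now on $n=2$. As in [14], introduce the effective density $m=\mu+h\omega^2$. The equations $\beta=0,1$ in (1.1) are those of a one-dimensional fluid with density $m$, pressure $p$ and rapidity $v$.

Put $q=h\omega/N$ for a barotropic fluid and $q=(h\omega/N,\rho/N)$ for a gas. The remaining equations say that $qNu$ is divergence-free. We use $(p,v,q)$ as coordinates, so that $m=m(p,q)$.

Smooth flows conserve $Nu$ and transport $q$. The characteristic speeds are $\tanh v$ and $\tanh(v\pm\operatorname{artanh}m_p^{-1/2})$. We call the acoustic families $1$ and $3$, and the middle family $2$.

- Across a *contact*, $p$ and $v$ are constant and $q$ is arbitrary.
- Across a *rarefaction*, $q$ is constant and
$$
|dv|=\frac{\sqrt{m_p}}{m+p}\,|dp| . \tag{3.1}
$$

For an acoustic wave, $A$ denotes the state ahead and $B$ the state behind. Thus $A$ is on the right of a 3-wave and on the left of a 1-wave. We write $\Delta f=f_B-f_A$ and $X=h/N^2$.

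**Lemma 3.2 (Shock relations).** *Suppose that $\Delta\mu>\Delta p>0$ and*
$$
q_B=Jq_A,\qquad J^2=\frac{X_B(\mu_B+p_A)}{X_A(\mu_A+p_B)},\quad J>0, \tag{3.2}
$$
$$
\sinh^2\Delta v=\frac{\Delta p\,\Delta m}{(m_A+p_A)(m_B+p_B)}, \tag{3.3}
$$
*with $\Delta v>0$ for the third family and $\Delta v<0$ for the first. Then $A$ and $B$ satisfy the Rankine–Hugoniot conditions. The speeds of the shock relative to the two states are given by*
$$
s_A^2=\frac{\Delta p\,(m_B+p_A)}{\Delta m\,(m_A+p_B)},\qquad s_B^2=\frac{\Delta p\,(m_A+p_B)}{\Delta m\,(m_B+p_A)}. \tag{3.4}
$$
*The shock satisfies (1.2) if and only if $J\le1$.*

*Proof.* Since $(h\omega/N)^2=Xh\omega^2$, relation (3.2) gives
$$
\frac{h_A\omega_A^2}{\mu_A+p_B}=\frac{h_B\omega_B^2}{\mu_B+p_A}=:\varrho . \tag{3.5}
$$
Therefore
$$
m_A+p_B=(1+\varrho)(\mu_A+p_B),\qquad m_B+p_A=(1+\varrho)(\mu_B+p_A),
$$
and in particular $\Delta m>\Delta p$. Formulas (3.3)–(3.4) are the classical solution [22] of the two longitudinal jump conditions for the pair $(m,p)$.

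In the rest frame of the shock, (3.4) gives
$$
h_A(u_A^0)^2=\frac{m_A+p_A}{1-s_A^2}=\frac{\Delta m}{\Delta m-\Delta p}\,(m_A+p_B),
$$
and the same formula with $A$ and $B$ exchanged. In that frame $hu^0u^1$ is continuous, and
$$
Nu^1=\frac{hu^0u^1}{\sqrt{X\,h(u^0)^2}} .
$$
Hence $(Nu^1)_B=J^{-1}(Nu^1)_A$. It follows that $qNu^1$ is continuous, and that particles are produced exactly when $J\le1$. ∎

### 3.3 The high-energy limit

Set $\ell=(1+c^2)/(2c)>1$, and let $N_\Lambda$ be the value of $N$ at $p=\Lambda$. We use the rescaled state $U=(r,v,j)$ defined by
$$
p=\Lambda e^{2\ell r},\qquad q=\kappa\,\Lambda N_\Lambda^{-1}\,j .
$$
*The limit* will always mean $\Lambda\to\infty$ and $\kappa\to0$. For linear laws and ideal gases, $\Lambda$ drops out of the rescaled formulas in this section, and only $\kappa\to0$ is needed.

An acoustic wave of *strength* $\alpha$ is a rarefaction if $\alpha>0$ and a shock if $\alpha<0$. It has the form
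$$
r_B=r_A-\alpha,\qquad v_B=v_A\mp\Phi(\alpha;r_A,j_A),\qquad j_B=J(\alpha;r_A,j_A)\,j_A, \tag{3.6}
$$
with the upper sign for the third family. For $\alpha\ge0$ we have $J=1$. Define
$$
\phi(\alpha)=\alpha\quad(\alpha\ge0),\qquad \sinh\phi(\alpha)=\ell^{-1}\sinh(\ell\alpha)\quad(\alpha\le0).
$$

**Proposition 3.3 (Convergence of the wave curves).** *On every bounded set of $(\alpha,r_A,j_A)$, the following statements hold near the limit.*

- *We have $\Phi\to\phi(\alpha)$ and $J\to J_\infty(\alpha)$ in $C^{1,1}$, and both limits are of class $C^2$.*
- *We have $0<J\le1$.*
- *The relative speeds $s_A$, $s_B$ and $m_p^{-1/2}$ stay in a compact subset of $(0,1)$. The characteristic speed increases strictly from left to right across a rarefaction.*

*Proof.* **1.** *Barotropic fluids.* View $\mu/\Lambda$ and $N/N_\Lambda$ as functions of $\hat p=p/\Lambda$. By (2.1), they converge in $C^2_{\rm loc}$ to $\hat p/c^2$ and $\hat p^{1/(1+c^2)}$. Moreover $\omega\to0$ in $C^2$ as a function of $(r,j)$. This gives the $C^2$ convergence of the rarefaction branch (3.1), and of $J$ on the shock branch. It also gives $m_p\to c^{-2}$ in $C^1$.

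Let $D=\Delta\mu/\Delta p$. By (3.5), $\Delta m/\Delta p=D+\varrho(D-1)$. So (3.3) expresses $\sinh\Phi$ as $\Delta\hat p$ times a smooth function of $D$ and of quantities that converge in $C^2$.

Now $D\to c^{-2}$ in $C^1$, as a function of $(\hat p_A,\hat p_B)$. Differentiating twice the identity $\Delta\hat p\,D=\Delta\mu/\Lambda$ shows that $\Delta\hat p\,\partial^2D\to0$ uniformly. Hence the shock branch also converges in $C^2$. Inserting $m=\mu=p/c^2$ in (3.1) and (3.3) identifies the limit as $\phi$.

**2.** *The entropy condition.* With $H=h/N$ we have $d(H^2)=2X\,dp$ and $H^2=Xh$. Thus
$$
J^2=\frac{H_B^2-X_B\Delta p}{H_A^2+X_A\Delta p},\qquad
1-J^2=\frac{(X_A+X_B)\Delta p-2\int_{p_A}^{p_B}X\,dp}{H_A^2+X_A\Delta p}.
$$
We also have $dX/dp=-(1-p')/(p'N^2)$. So $X$ is convex in $p$ wherever $hp''+2p'(1-p')>0$, which holds at large density by (2.1). Hence $J\le1$.

The same formula gives $J=1+O(\alpha^3)$. Consequently the two branches join with matching first derivatives at $\alpha=0$. Since also $\phi(\alpha)=\alpha+O(\alpha^3)$, both limits are $C^2$.

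**3.** *Ideal gases.* All quantities are smooth functions of $(r,j,\kappa)$ and take their limiting values at $\kappa=0$. Now (3.2) is an equation $J^2=G(J)$, because $\rho_B$ depends on $J$. As $\partial_JG=O(\kappa)$, it has a smooth solution near $J_\infty$.

At fixed $\rho/N$ the gas is barotropic, with a law close to the linear one. Step 2 therefore gives $G(1)\le1$ and $G(1)=1+O(\alpha^3)$. Hence $J\le1$ and $J=1+O(\alpha^3)$. The quotient $\Delta m/\Delta p$ is smooth, and the convergence of $\Phi$ follows.

**4.** *Speeds.* The last assertion follows from (3.4) and the $C^1$ convergence of $m_p$. ∎

## 4. Interaction estimates

### 4.1 Uniform damping in the limiting system

For $\alpha<0$ we have $\phi'^2=(1+S)/(1+S/\ell^2)$ with $S=\sinh^2(\ell\alpha)$. Hence $1\le\phi'\le\ell$. The function $f(\alpha)=\alpha-\phi(\alpha)$ is therefore convex and $(\ell-1)$-Lipschitz. It vanishes for $\alpha\ge0$ and is strictly decreasing for $\alpha<0$.

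Define $\delta$, $\lambda>1$ and a weighted strength by
$$
\delta=\frac{\ell-1}{\ell+1}=\Big(\frac{1-c}{1+c}\Big)^2=\lambda^{-6},\qquad \|\alpha\|=\alpha^++\lambda^2\alpha^- ,
$$
where $\alpha^\pm\ge0$ are the positive and negative parts.

In the limiting system, waves of opposite acoustic families cross without change of strength. Two waves $\alpha,\beta$ of the same family produce a wave $\gamma_0$ of that family and a reflected wave $\epsilon_0$, where
$$
\gamma_0-\epsilon_0=\alpha+\beta,\qquad \phi(\gamma_0)+\phi(\epsilon_0)=\phi(\alpha)+\phi(\beta). \tag{4.1}
$$

**Lemma 4.1 (Damping of reflected waves).** *If at least one of $\alpha,\beta$ is a shock, then $\gamma_0^\pm\le\alpha^\pm+\beta^\pm$. Moreover, for all integers $0\le k\le k'$,*
$$
\lambda^k\|\gamma_0\|+\lambda^{k'+2}\|\epsilon_0\|\le\lambda^k\|\alpha\|+\lambda^{k'}\|\beta\| . \tag{4.2}
$$

*Proof.* We drop the subscript $0$. By (4.1),
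$$
2\epsilon=f(\gamma)+f(\epsilon)-f(\alpha)-f(\beta).
$$
We will show that
$$
|\epsilon|\le\delta\min(|\alpha|,|\beta|),\qquad \|\gamma\|+\lambda^2\|\epsilon\|\le\|\alpha\|+\|\beta\| . \tag{4.3}
$$
The first bound gives $\lambda^2\|\epsilon\|\le\|\beta\|$. Multiply this by $\lambda^{k'}-\lambda^k$ and add $\lambda^k$ times the second bound to obtain (4.2). Since (4.3) is symmetric in $\alpha,\beta$, there are two cases.

**1.** *Two shocks.* If $\epsilon<0$, then $2\epsilon\ge f(\alpha+\beta)-f(\alpha)-f(\beta)\ge0$ by convexity, a contradiction. So $\epsilon\ge0$, and
$$
2\epsilon\le f(\alpha+\beta+\epsilon)-f(\alpha)\le(\ell-1)(|\beta|-\epsilon)^+ .
$$
Hence $\epsilon\le\delta|\beta|$, and likewise $\epsilon\le\delta|\alpha|$. Thus $\gamma$ is a shock with $|\gamma|=|\alpha|+|\beta|-\epsilon$, and the second bound in (4.3) is an equality.

**2.** *A shock $\alpha$ and a rarefaction $\beta$.* If $\epsilon>0$, then $2\epsilon=f(\gamma)-f(\alpha)\le0$, a contradiction. So $\epsilon\le0$, and
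$$
2|\epsilon|+f(\epsilon)=f(\alpha)-f(\gamma).
$$
This gives $\gamma\ge\alpha$. With $d=|\alpha|-\gamma^-\ge0$, it also gives
$$
2|\epsilon|\le(\ell-1)d,\qquad 2|\epsilon|\le f(\alpha)-f(\epsilon)\le(\ell-1)(|\alpha|-|\epsilon|)^+ .
$$
From (4.1) we have $\beta-\gamma^+=d+|\epsilon|$, so $d\le\beta-|\epsilon|$. The first bound in (4.3) follows. Finally,
$$
\|\alpha\|+\|\beta\|-\|\gamma\|=\lambda^2d+d+|\epsilon|\ge\delta^{-1}|\epsilon|\ge\lambda^2\|\epsilon\| .\qquad∎
$$

### 4.2 Interactions near the limit

Fix $R$ and $C_*$, and consider states with
$$
|r|,|v|\le R,\qquad |j|\le C_*\kappa . \tag{4.4}
$$
The letter $\eta$ denotes any quantity that tends to zero in the limit, uniformly under (4.4). Near the limit, $\frac12\le\partial_\alpha\Phi\le\ell+1$ on the bounded sets we use.

A *2-front* is any jump $(e,\sigma)$. Here $\sigma$ is the jump of $j$, and the *defect* $e=(e_r,e_v)$ is the jump of $(r,v)$. We set
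$$
|e|=\frac{\max(|e_r|,|e_v|)}{\ell+1},
$$
so that an acoustic wave of strength $\alpha$ changes $(r,v)$ by at most $|\alpha|$ in this norm. A 2-front with $e=0$ is a contact.

Given $U_L$, $U_R$ and $e$, we join $U_L$ to $U_R$ by a 1-wave $\gamma_1$, a 2-front of defect $e$, and a 3-wave $\gamma_3$. This means solving
$$
\begin{aligned}
\gamma_3-\gamma_1&=r_R-r_L-e_r,\\
\Phi(\gamma_1;r_L,j_L)+\Phi(\gamma_3;r_R,j_R)&=v_R-v_L-e_v .
\end{aligned} \tag{4.5}
$$
By monotonicity there is a unique solution in the relevant bounded set.

When two fronts interact, we take for $e$ the incoming defect, or zero if both fronts are acoustic. Let $\sigma'$ be the outgoing jump of $j$. If one incoming front is a 2-front, we call it $\beta$ and put $|\beta|=|e|+|\sigma|$.

**Proposition 4.2 (Interior interactions).** *Up to errors bounded by $\eta|\alpha||\beta|$, the outgoing waves are as follows.*

- *A 3-wave and a 1-wave keep their strengths, and $\sigma'=0$.*
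- *Two acoustic waves of the same family produce $(\gamma_0,\epsilon_0)$, and $\sigma'=0$.*
- *An acoustic wave $\alpha$ crossing a 2-front keeps its strength, the reflected wave is zero, and $\sigma'=J_\infty(\alpha)\sigma$.*

*In all cases the reflected wave is $O(|\alpha||\beta|)$.*

*Proof.* The outgoing strengths are functions of $\alpha$, $\beta$ and one reference state. They are obtained from (3.6) by composition and by solving (4.5). By Proposition 3.3, they converge in $C^{1,1}$ to the corresponding $C^2$ functions of the limiting system.

When $\alpha=0$ or $\beta=0$, the exact and limiting functions agree. Their difference is therefore at most $\eta|\alpha||\beta|$.

In the limiting system $\Phi=\phi$ does not depend on the state, which gives the listed values of the acoustic strengths. In the third case the relation $j_B=J_\infty(\alpha)j_A$ gives $\sigma'=J_\infty(\alpha)\sigma$. In the first two cases the limiting $\sigma'$ is linear in $j$ and vanishes with $\alpha\beta$, so it is $O(\kappa|\alpha||\beta|)$.

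Finally, $\epsilon_0$ is $C^2$ and vanishes with $\alpha\beta$. ∎

## 5. The streams and the outer shocks

This section is used only for Theorem 2.1, where we take
$$
\Lambda=e^{2Y},\qquad \kappa=e^{-Y/2}.
$$
We describe the right stream. The left one is obtained by the reflection $(x,v)\mapsto(-x,-v)$.

### 5.1 The incoming flow

Let $\widetilde W$ denote $W$ with $v$ replaced by $\tilde v=v+Y$, and put
$$
\tau=\frac{t}{\cosh^2Y},\qquad \zeta=x+t\tanh Y .
$$

**Lemma 5.1 (Time dilation).** *There are $\tau_0,C_0>0$, independent of $Y$, such that the right stream generates a $C^1$ solution in the wedge $0\le\tau\le\tau_0\zeta$. The values of $\widetilde W$ lie in a fixed compact set of non-vacuum states, and*
$$
|\partial_\tau\widetilde W|+|\partial_\zeta\widetilde W|\le C_0\,w(\zeta/2).
$$

*Proof.* Write the Euler system as $W_t+\mathcal A(W)W_x=0$. After a Lorentz boost of rapidity $Y$ and a linear change of coordinates, it becomes
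$$
\big(I-\tanh Y\,\mathcal A(\widetilde W)\big)\widetilde W_\tau+\mathcal A(\widetilde W)\widetilde W_\zeta=0,\qquad \widetilde W(0,\zeta)=W_0(\zeta).
$$
On a compact neighborhood of the range of $W_0$, the eigenvalues of $\mathcal A$ stay in a compact subset of $(-1,1)$. So this system is hyperbolic with the same $C^1$ eigenvectors as $\mathcal A$, and its coefficients are bounded in $C^1$ uniformly in $Y$.

We use the classical local theorem for such systems [6, Chapter 3], [15]. If $C^1$ data on an interval have derivative bounded by $L$, there is a unique $C^1$ solution on the domain of determinacy for $\tau\le{\rm const}/L$. It stays in the chosen neighborhood, and its gradient is bounded by ${\rm const}\cdot L$.

Apply this on $[\zeta_0/2,2\zeta_0]$ with $L=w(\zeta_0/2)\le2\|w\|_{L^1}/\zeta_0$. Then glue the local solutions by uniqueness. ∎

Let $x_+(t)$ be a Lipschitz curve from the origin with $\dot x_+\ge-\tanh(R+1)$. For $Y$ large in terms of $R$, we have $\dot\zeta>0$ and $\dot\tau\le\min(1,\tau_0)\dot\zeta$ along this curve. So the region $x\ge x_+(t)$ lies in the wedge. Between any two points of the curve,
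$$
|\Delta\widetilde W|\le C_0\int w(\zeta/2)\,d\zeta . \tag{5.1}
$$
The constant here does not depend on $R$.

### 5.2 The outer shock

**Proposition 5.2 (The outer shock as a boundary condition).** *Let $r$ range over a bounded set and let $Y$ be large. The stream state $\widetilde W$ is joined by a 3-shock satisfying (1.2) to the state*
$$
\big(r,\ \mathcal B(r,\widetilde W),\ \mathcal J(r,\widetilde W)\big).
$$
*As $Y\to\infty$ we have $s_B\to c^2$, $\|\mathcal J\|_{C^1}=O(\kappa)$, and*
$$
\mathcal B\to\ell r+b(\widetilde W)\ \text{ in }C^1,\qquad b=\tilde v+\tfrac12\log\frac{4}{(1+c^2)(m_A+p_A)} . \tag{5.2}
$$

*Proof.* Apply Lemma 3.2 with the stream as state $A$ and with $p_B=\Lambda e^{2\ell r}$. By (3.5), $\omega_B=O(\Lambda^{-1/2})$.

For a gas, (3.2) also reads
$$
\rho_B^2=\rho_A^2\,\frac{h_B(\mu_B+p_A)}{h_A(\mu_A+p_B)} .
$$
The right side depends on $\rho_B$ only through $\rho_B/\Lambda$, so the implicit function theorem gives $\rho_B=O(\Lambda^{1/2})$.

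These estimates hold with first derivatives in $(r,\widetilde W)$. They give $\kappa\mathcal J=O(e^{-Y})$ and $m_B/p_B\to c^{-2}$ in $C^1$. Hence (3.3) becomes
$$
\sinh^2(v_B-\tilde v+Y)=\frac{e^{2Y+2\ell r}}{(1+c^2)(m_A+p_A)}\,(1+o(1)),
$$
which proves (5.2). Formula (3.4) gives $s_B\to c^2$.

Finally, $X_B\to0$, because $d\log X/d\log p\to-(1-c^2)/(1+c^2)$. So $J\to0$ in (3.2), and the shock is admissible. ∎

Given the state on the left of the outer shock, we restore the boundary condition by a 1-wave $\epsilon$ followed by a contact $\sigma$. The equation for $\epsilon$ is strictly monotone, so it has a unique solution.

**Lemma 5.3 (Boundary interactions).**

- *If a 3-wave $\alpha$ hits the outer shock, then $|\epsilon|\le(\delta+\eta)|\alpha|$ and $|\sigma|\le\eta|\alpha|$.*
- *If the stream state changes by $\Delta\widetilde W$, then $\|\epsilon\|+|\sigma|\le C_1|\Delta\widetilde W|$, where $C_1$ depends only on $W_0$ and on the equation of state.*

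*Proof.* In the limit, the equation for $\epsilon$ is
$$
\phi(\epsilon)+\ell\epsilon=\phi(\alpha)-\ell\alpha+\Delta b .
$$
Since $1\le\phi'\le\ell$, this gives $(\ell+1)|\epsilon|\le(\ell-1)|\alpha|+|\Delta b|$.

The exact $\epsilon$ converges in $C^1$ to the limiting one, and $\sigma$ is $O(\kappa)$ in $C^1$. Both vanish when there is no incoming wave and no change of the stream state. The two estimates follow. ∎

## 6. Construction of the solutions

### 6.1 The front-tracking algorithm

For Theorem 2.2 we take $\kappa=\sqrt{\epsilon_0}$, so that $\|j_0\|_{BV}\le C(K)\kappa$. We fix a small $\nu>0$ and a large integer $k_*$.

**Initial fronts.** For Theorem 2.2, sample the data to obtain a piecewise constant function, and solve (4.5) with $e=0$ at each jump.

For Theorem 2.1, start with the two outer shocks and one contact. The pair $(r,v)$ between them solves the two boundary relations, whose limits are $v=\pm\ell r+b_\pm$. Outside the outer shocks we use the exact streams. The stream state that defines each outer shock is kept constant, and is *updated* to its true value at the times $\nu,2\nu,\dots$.

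**Speeds.** Shocks move with their Rankine–Hugoniot speed. A rarefaction front moves with the characteristic speed of the state ahead of it. A 2-front moves with the fluid velocity on its left. As usual [6], we alter speeds by arbitrarily small amounts, at most $\nu$, so that only two fronts meet at a time, and never at an update.

Two interior fronts *approach* if the left one has the larger family index, or if they belong to the same acoustic family and one is a shock. When the defects are small, Proposition 3.3 shows that only approaching fronts, or two 2-fronts, can meet. Only 3-fronts can reach the right outer shock, and only 1-fronts the left one.

**Interactions and orders.** Interactions are resolved as in Proposition 4.2 and Lemma 5.3, with the following rules.

1. Fronts created initially or at an update have order $0$.
2. A front that survives an interaction keeps its order. When two fronts of the same family merge, the one of smaller order survives. Two 2-fronts merge by adding their jumps.
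3. A newly created front has order one more than the largest incoming order.
4. A new acoustic wave of order greater than $k_*$ is fused with the adjacent 2-front, by deleting the state between them.
5. A rarefaction front of strength greater than $2\nu$ is split into fronts of the same order and of strength at most $\nu$.

Acoustic fronts thus have order at most $k_*$, and 2-fronts at most $k_*+1$.

Every new state comes from an old one through (3.6), or from an outer shock. Since $J\le1$, we have $|j|\le C_*\kappa$ as long as $|r|,|v|\le R$. Here $C_*$ depends on $R$ and on the data.

### 6.2 A decreasing functional

For a front of order $k$, put
$$
\langle\alpha\rangle=\lambda^k\|\alpha\|\quad\text{(acoustic fronts)},\qquad
\langle\beta\rangle=\lambda^k|\sigma|+\lambda^{k_*+1}|e|\quad\text{(2-fronts)}.
$$
Summing over interior fronts, define
$$
V=\sum\langle\alpha\rangle,\qquad Q=\sum_{\rm approaching}\langle\alpha\rangle\langle\beta\rangle,\qquad F=V+\varepsilon Q+P .
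$$
For Theorem 2.2 we set $P=0$. For Theorem 2.1 we set
$$
P=\lambda C_0C_1\sum_\pm\int_{\zeta_\pm}^\infty w(\zeta/2)\,d\zeta,
$$
where $\zeta_\pm$ is the coordinate of the last update point on each side.

We choose the constants in the following order.

- Near the limit, $V(0)\le V_*$. Here $V_*=1$ for Theorem 2.1, and $V_*=C(c)K+1$ for Theorem 2.2, by (4.5). Put $M=2(V_*+P(0))$ and $\varepsilon=\min(1,\lambda-1)/M$. Then $F(0)\le M$ and $1+\varepsilon M\le\lambda$.

- If $V\le M$, the variation of $(r,v)$ is at most $2(\ell+1)M$. The values of $(r,v)$ are then bounded as well. For Theorem 2.2 this follows from the constant state at infinity. For Theorem 2.1 it follows from the two boundary relations $v=\pm\ell r+b_\pm+O(\eta)$. Choose $R$ larger than this bound.

- Finally, go close enough to the limit that $\eta$ is small in terms of $\varepsilon$ and $\lambda$. This fixes $Y_0$, or $\Lambda_0$ and $\epsilon_0$.

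**Proposition 6.1 (Uniform bounds).** *The functional $F$ is non-increasing. It decreases by at least $\frac\varepsilon2\langle\alpha\rangle\langle\beta\rangle$ when two approaching fronts meet, and by a fixed multiple of $|\alpha|$ when a front hits an outer shock. In particular,*
$$
V\le M,\qquad \sum|e|\le M\lambda^{-k_*-1}. \tag{6.1}
$$

*Proof.* We argue by induction on the events, assuming that $F\le M$ before the current one. Then (4.4) holds.

**1.** *Merging, splitting and fusion.* Merging two 2-fronts, or splitting a rarefaction, does not increase $V$ or $Q$.

Fusing a wave $\epsilon$ of order $k>k_*$ adds at most $|\epsilon|$ to the defect, and $O(\kappa|\epsilon|)$ to $\sigma$. Its contribution to $V$ is therefore at most $\lambda^k(\|\epsilon\|+\eta|\epsilon|)$. Below, every new front is charged its full weighted strength in $V$, and $M$ times that strength in $Q$. So fusion changes only the terms containing $\eta$.

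**2.** *Interior interactions.* Let the incoming orders be $k\le k'$. Every error in Proposition 4.2 carries a weight at most $\lambda^{k'+3}$, and $\lambda^{k'}|\alpha||\beta|\le\langle\alpha\rangle\langle\beta\rangle$. So the weighted errors total at most $\eta\langle\alpha\rangle\langle\beta\rangle$.

Put $z=\lambda^{k'+1}\|\epsilon_0\|$ if the two fronts are of the same family, and $z=0$ otherwise. By (4.2) and $J_\infty\le1$,
$$
\Delta V\le-(\lambda-1)z+\eta\langle\alpha\rangle\langle\beta\rangle .
$$
Up to the same errors, the surviving fronts gain neither total weighted strength nor weighted shock strength, by Lemma 4.1. The outgoing fronts do not approach one another. Hence
$$
\Delta Q\le-\langle\alpha\rangle\langle\beta\rangle+M\big(z+\eta\langle\alpha\rangle\langle\beta\rangle\big).
$$
Since $\varepsilon M\le\lambda-1$, we obtain
$$
\Delta F\le(\lambda\eta-\varepsilon)\langle\alpha\rangle\langle\beta\rangle\le-\tfrac\varepsilon2\langle\alpha\rangle\langle\beta\rangle .
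$$

**3.** *Reflection at an outer shock.* A front $\alpha$ of order $k$ disappears. By Lemma 5.3, it is replaced by fronts of total weighted strength at most $\lambda^{k+1}(\lambda^2\delta+\eta)|\alpha|$. Since $\delta=\lambda^{-6}$,
$$
\Delta F\le\lambda^k|\alpha|\,\big(-1+\lambda^{-2}+\lambda^2\eta\big)\le-\tfrac12(1-\lambda^{-2})|\alpha| .
$$

**4.** *Updates.* By Lemma 5.3, $V+\varepsilon Q$ increases by at most $\lambda C_1|\Delta\widetilde W|$. By (5.1), $P$ decreases by at least that amount. ∎

**Lemma 6.2 (Finiteness).** *Only finitely many events occur in any bounded time interval.*

*Proof.* Consider the sum of $(\alpha-\nu)^+$ over all rarefaction fronts. Before splitting, it increases by $O(|\alpha||\beta|)$ at an interior interaction, by $O(|\alpha|)$ at a reflection, and by $O(|\Delta\widetilde W|)$ at an update. By Proposition 6.1 and (5.1), these increments have a bounded sum. Each splitting lowers the quantity by more than $\nu$, so there are finitely many splittings.

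It follows that there are finitely many fronts of order $0$. Two fronts meet at most once, and a front hits an outer shock at most once. Apart from splittings, fronts of order $k+1$ are created only in events involving fronts of order at most $k$. Induction on $k\le k_*+1$ shows that the number of fronts, and hence of events, is finite. ∎

### 6.3 Passage to the limit

*Proof of Theorems 2.1 and 2.2.* Keep $\Lambda$ and $\kappa$ fixed, and let $\nu\to0$ and $k_*\to\infty$.

**1.** *Compactness.* By (6.1) and Lemma 5.1, the approximate solutions stay in a compact set of states with $p>0$, and have uniformly bounded variation in $x$. The front speeds are bounded, so the approximate solutions are uniformly Lipschitz in time with values in $L^1_{\rm loc}$.

By Helly's theorem, a subsequence converges in $C([0,T];L^1_{\rm loc})$ for every $T$, and the limit takes the initial data. The outer shocks converge locally uniformly to Lipschitz curves $x_\pm$. Outside these curves the limit coincides with the streams.

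**2.** *Consistency.* We estimate the error in the jump conditions, and in (1.2), along each front.

- An interior shock satisfies the jump conditions and (1.2) exactly.
- A rarefaction front produces an error $O(\alpha^2)=O(\nu|\alpha|)$.
- A 2-front produces an error $O(|e|)$, since a contact is an exact solution for any $\sigma$.
- An outer shock is exact for the last updated stream state. By Lemma 5.1, that state differs from the true one by $O(\nu)$.
- The alterations of the speeds contribute $O(\nu)$ times the total variation.

By (6.1), the total error against a fixed test function is $O(\nu+\lambda^{-k_*})$. So the limit is an entropy solution.

**3.** *Estimates.* The bounds on $r$ and $v$ follow from $V\le M$ and the choice of $R$. The variation of $j$ is at most $(1+O(\kappa))V$, and $\omega$ equals $\kappa$ times a $C^1$-bounded function of $(r,j)$. Hence $\|\omega\|_{BV}=O(\kappa)$, which gives the stated bounds on $\omega$. Lemma 3.1 restores the direction of the transverse velocity. ∎

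## References

[1] Amadori D., P. Baiti, A. Corli, and E. Dal Santo, Global weak solutions for a model of two-phase flow with a single interface, *J. Evol. Equ.* 15 (2015), 699–726.

[2] Amadori D. and A. Corli, On a model of multiphase flow, *SIAM J. Math. Anal.* 40 (2008), 134–166.

[3] Amadori D. and G. Guerra, Global BV solutions and relaxation limit for a system of conservation laws, *Proc. Roy. Soc. Edinburgh Sect. A* 131 (2001), 1–26.

[4] Baiti P. and H.K. Jenssen, On the front-tracking algorithm, *J. Math. Anal. Appl.* 217 (1998), 395–404.

[5] Bressan A., One dimensional hyperbolic conservation laws: past and future, arXiv:2310.16707, 2023.

[6] Bressan A., *Hyperbolic systems of conservation laws. The one-dimensional Cauchy problem*, Oxford University Press, 2000.

[7] Chen G.-Q. and M.R.I. Schrecker, Global entropy solutions and Newtonian limit for the relativistic Euler equations, *Ann. PDE* 8 (2022), Article 10.

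[8] Dafermos C.M., *Hyperbolic conservation laws in continuum physics*, Springer.

[9] Glimm J., Solutions in the large for nonlinear hyperbolic systems of equations, *Comm. Pure Appl. Math.* 18 (1965), 697–715.

[10] Hsu C.-H., S.-S. Lin, and T. Makino, On the relativistic Euler equation, *Methods Appl. Anal.* 8 (2001), 159–208.

[11] LeFloch P.G. and M. Yamazaki, Entropy solutions of the Euler equations for isothermal relativistic fluids, *Int. J. Dyn. Syst. Differ. Equ.* 1 (2007), 20–37.

[12] Le Floch B. and P.G. LeFloch, Stability and instability of torus-symmetric Einstein spacetimes with square-integrable connection, arXiv:2605.31585, 2026.

[13] Le Floch B. and P.G. LeFloch, Finite-energy spacetimes with torus symmetry. Cauchy stability of Einstein–Euler and Einstein–Navier–Stokes areal flows, arXiv:2608.31171, 2026.

[14] Le Floch B. and P.G. LeFloch, An infinite family of conservation laws for perfect compressible fluids, arXiv:2610.40836, 2026.

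[15] Li T.-T. and W.-C. Yu, *Boundary value problems for quasilinear hyperbolic systems*, Duke University Mathematics Series V, 1985.

[16] Liu T.-P., Solutions in the large for the equations of nonisentropic gas dynamics, *Indiana Univ. Math. J.* 26 (1977), 147–177.

[17] Mach P. and M. Piętka, Exact solution of the hydrodynamical Riemann problem with nonzero tangential velocities and the ultrarelativistic equation of state, *Phys. Rev. E* 81 (2010), 046313.

[18] Nishida T., Global solution for an initial boundary value problem of a quasilinear hyperbolic system, *Proc. Japan Acad.* 44 (1968), 642–646.

[19] Nishida T. and J. Smoller, Solutions in the large for some nonlinear hyperbolic conservation laws, *Comm. Pure Appl. Math.* 26 (1973), 183–200.

[20] Pons J.A., J.M. Martí, and E. Müller, The exact solution of the Riemann problem with non-zero tangential velocities in relativistic hydrodynamics, *J. Fluid Mech.* 422 (2000), 125–139.

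[21] Smoller J. and B. Temple, Global solutions of the relativistic Euler equations, *Comm. Math. Phys.* 156 (1993), 67–99.

[22] Taub A.H., Relativistic Rankine–Hugoniot equations, *Phys. Rev.* 74 (1948), 328–334.

[23] Temple B., Solutions in the large for the nonlinear hyperbolic conservation laws of gas dynamics, *J. Differential Equations* 41 (1981), 96–161.

[24] Wissman B.D., Global solutions to the ultra-relativistic Euler equations, *Comm. Math. Phys.* 306 (2011), 831–851.
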